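\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\mm}{\mathfrak m}
\newcommand{\bA}{\mathbf A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\FF}{\mathcal F}
\title{Warning's Second Theorem for Every Modulus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We prove a restricted variable form of Warning's Second Theorem modulo an arbitrary integer $m$. For a bounded number of polynomials of bounded degree, only a power of $\log m$ is lost against the prime power case. In particular, a congruence of degree $d$ without constant term has a nonzero solution in zeros and ones once it has more than $m(2\log m)^{C(d)}$ variables. This determines the exponent of $m$, in every degree, in a problem of Baker--Schmidt and of Alon--Kleitman--Lipton--Meshulam--Rabin--Spencer. We give applications to hypergraphs, arbitrary finite rings and zero-sum Ramsey numbers.
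\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Notation and Terminology}
Logarithms are to base $2$, and $[n]=\{1,\ldots,n\}$. For $a_1,\ldots,a_n\in\Z^+$ and $N\le\sum a_i$, let $\mm(a_1,\ldots,a_n;N)$ be the least value of $\prod y_i$ over integers $1\le y_i\le a_i$ with $\sum y_i\ge N$. This is the quantity occurring in the Alon--F\"uredi Theorem. A nonempty subset of $\Z/m\Z$ satisfies \textbf{Condition (D)} if no difference of two distinct elements is a zero-divisor. The set $\{0,1\}$ always does.

\subsection{Prior Results}
Warning's Second Theorem says that a solvable system of polynomials in $n$ variables over $\F_q$, with degrees summing to $d$, has at least $q^{n-d}$ solutions. Combinatorial applications call for congruences in place of equations, and for variables confined to small sets. Following work of Schanuel, Baker--Schmidt, Wilson, Schauz, Brink and Clark--Forrow--Schmitt (see \cite{CFS17}), Clark proved a general theorem of this kind over finite local principal rings. It contains the following.

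\begin{thm}[Clark \cite{Cl15}]\label{CLARK}
Let $m$ be a prime power, let $A_1,\ldots,A_n$, $B_1,\ldots,B_r\subset\Z/m\Z$ satisfy Condition (D), and let $f_1,\ldots,f_r\in(\Z/m\Z)[t_1,\ldots,t_n]$. The number of $x\in\prod A_i$ with $f_j(x)\in B_j$ for all $j$ is zero or at least
\[ \mm\Big(\#A_1,\ldots,\#A_n;\ \sum_i\#A_i-\sum_j(m-\#B_j)\deg f_j\Big). \]
\end{thm}

The proof uses a single valuation, and much less is known when $m$ has two prime factors. The basic case goes back to Baker and Schmidt \cite{BS80}: how many variables force a polynomial of degree $d$ without constant term to vanish modulo $m$ at a nonzero point of $\{0,1\}^n$? Alon, Kleitman, Lipton, Meshulam, Rabin and Spencer \cite{AKLMRS} studied the question in the language of hypergraphs. At least $d(m-1)+1$ variables are needed, and for prime powers this is the answer. It is not the answer for $m=6$, where the number is $\Omega(d^2)$ \cite{BBR94}, \cite{Gr03}. For general $m$ and $d\ge2$, the published upper bounds known to us, beginning with \cite{BS80}, are superlinear powers of $m$ whose exponent grows with $d$.

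Linear systems are governed by the Davenport constant. Here too the exact prime power formula fails for every other modulus \cite{GGWZ26}, but its order of magnitude survives. This was shown up to a logarithm in \cite{EBK69} and up to a constant in \cite{Wa26}.

\subsection{The Main Theorem}
We show that the dependence on $m$ survives, up to logarithms, in every degree. We first state the case of one polynomial in zeros and ones.

\begin{thm}\label{BOOLEAN}
For each $d\in\Z^+$ there is $C=C(d)$ with the following property. For $m\ge2$ and $f\in(\Z/m\Z)[t_1,\ldots,t_n]$ of degree at most $d$, the number of zeros of $f$ in $\{0,1\}^n$ is zero or at least $2^{n-m(2\log m)^C}$.
\end{thm}

This is a special case of the following result.

\begin{thm}[Main Theorem]\label{MAIN}
For each $d\in\Z^+$ there is $C=C(d)$ with the following property. Let $m\ge2$, let $A_1,\ldots,A_n\subset\Z/m\Z$ satisfy Condition (D), and let $f_1,\ldots,f_r\in(\Z/m\Z)[t_1,\ldots,t_n]$ have degree at most $d$. For any $B\subset(\Z/m\Z)^r$ put
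\[ Z=\Big\{x\in\prod_{i=1}^nA_i \;\Big|\; (f_1(x),\ldots,f_r(x))\in B\Big\}. \]
Then $Z=\varnothing$ or
\[ \#Z\ge\mm\Big(\#A_1,\ldots,\#A_n;\ \sum_{i=1}^n\#A_i-m(2r\log m)^C\Big). \]
\end{thm}

We deduce it from a statement about the shape of the solution set: almost all of the variables can be chosen freely.

\begin{thm}\label{ABSORB}
In the setting of Theorem \ref{MAIN}, suppose that $\#A_i=a\ge2$ for all $i$ and that $Z\ne\varnothing$. Then there is $K\subset[n]$ with
\[ \#K\le\frac ma(2r\log m)^{C'(d)} \]
such that the projection $Z\to\prod_{i\notin K}A_i$ is surjective.
\end{thm}

\subsection{Comparison With Theorem \ref{CLARK}}
Take $A_i=\{0,1\}$ and $B=\{0\}$, and let the $f_j$ be sums over disjoint sets of $m-1$ variables. Then $\#Z=2^{n-r(m-1)}$, so the exponent of $m$ in the Main Theorem is best possible. Our method does not remove the logarithmic factor, and $C(d)$ is large. For prime powers Theorem \ref{CLARK} is sharper. We also obtain nothing new when $m$ is fixed and $d\to\infty$.

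The proof does not use the Alon--F\"uredi Theorem. We choose a random assignment of few variables under which $(f_1,\ldots,f_r)$ is distributed almost like a polynomial map $F$ in \emph{unrestricted} variables with the same value at the origin. The zeros of $F$ can then be found one prime at a time. The map $F$ is built by induction. Each linear combination of the $f_j$ either has small exponential sums under a suitable assignment, or is a polynomial in a few functions of lower order.

Dichotomies between bias and rank go back to Green and Tao \cite{GT09}. For tensors over finite fields, polynomial bounds are due to Janzer \cite{Ja20} and Mili\'cevi\'c \cite{Mi19}, and linear bounds to Chen and Ye \cite{CY26}. We need a version for symmetric tensors over $\Z/m\Z$ which are defined only off the diagonal, with small primes allowed, and we prove it in \S\S2.3--2.4. Expansion at a generic point and passage to a small extension field are ideas from \cite{CM23} and \cite{MZ22}; see also \cite{CY25}. Off-diagonal rank and bordering arguments appear in \cite{Ka22} and \cite{DK24}, and top-down regularization with polynomial bounds in \cite{LZ24}. The induction in \S2.6 is in the spirit of Viola's generator \cite{Vi09}. The only substantial result quoted in the proof is a theorem of Wooley on $p$-adic forms.

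\subsection{Applications of the Main Theorem}
In \S3 we show that the hypergraph function $f_d(m)$ of \cite{AKLMRS} is $m^{1+o(1)}$ for each $d$. We then give a form of Warning's Second Theorem for all finite rings and all input sets. Finally we determine, up to logarithms, the additive constant in the zero-sum Ramsey numbers of large complete hypergraphs.

\section{Proof of the Main Theorem}

\subsection{Grids and Arrays}
In \S\S2.1--2.6 we fix $d,h,r\in\Z^+$, $m\ge2$ and $L\ge\max(2,r,\log m)$. We write $X\preceq Y$ if $X\le L^CY$ with $C$ depending only on $d$ and $h$. Since $L$ may be replaced by a power of itself, a hypothesis that some parameter is at most $L$ may be relaxed to its being $\preceq1$. Put $G=(\Z/m\Z)^r$ and $e_m(x)=\exp(2\pi ix/m)$. A strictly monotone chain of subgroups of $G$ has at most $L^2$ steps.

Let $V$ be a finite set of \textbf{positions} and let $2\le a\le m$. For $i\in V$ let $A_i\subset\Z$ be a set of size $a$ containing $0$, no two elements of which are congruent modulo any prime divisor of $m$. For $V'\subset V$, let $\bA(V')$ be the set of points of $\prod A_i$ supported in $V'$. To \textbf{delete} positions is to restrict everything to the remaining ones.

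A function on $\bA(V)$ has \textbf{order} at most $j$ if it is a sum of functions each depending on at most $j$ variables. A function with values in $\Z$ or $\Z^s$ is \textbf{$h$-tame} if in each variable separately it agrees with a rational polynomial of degree at most $h$.

\begin{lemma}\label{TAME}
Let $\varphi:A_i\to\Z^s$ be $h$-tame, with $\varphi(0)=0$. \\
a) The subgroup of $(\Z/m\Z)^s$ generated by the values of $\varphi$ is generated by at most $h$ of them. \\
b) If $s=1$ and $\varphi\not\equiv0\pmod m$, then $\varphi$ takes each value modulo $m$ at most $h$ times.
\end{lemma}
\begin{proof}
This is clear if $a\le h$. Otherwise, use Lagrange interpolation at any $h+1$ points of $A_i$; the denominators are prime to $m$.
\end{proof}

A \textbf{letter} at position $i$ is a pair $(i,b)$ with $b\in A_i\setminus\{0\}$. We identify $x\in\bA(V)$ with the formal sum of its letters $(i,x_i)$, $x_i\neq 0$. An \textbf{array} of order $j$ is an integer-valued function of $j$ letters at distinct positions. It extends multilinearly to linear combinations of letters with disjoint sets of positions. We require every array to be $h$-tame in each argument $(i,b)$, as a function of $b$ extended by $0$ at $b=0$. All the operations below preserve this.

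If $f$ is $h$-tame of order at most $d$, its \textbf{top array} is the symmetric array
\[ T(\lambda_1,\ldots,\lambda_d)=\sum_{J\subset[d]}(-1)^{d-\#J}f\Big(\sum_{j\in J}\lambda_j\Big). \]
For a symmetric array $S$ of order $j$, let $\widehat S(x)$ be the sum of $S$ over the $j$-element sets of letters of $x$. Then $\widehat S$ is $h$-tame of order at most $j$. By M\"obius inversion, $f-\widehat T$ has order at most $d-1$.

\subsection{The Linear Case}
This is an expansion argument of the kind used for additive bases in \cite{ALM91}.

\begin{lemma}\label{LINEAR}
Let $\varphi(x)=\sum_{i\in V}\varphi_i(x_i)$, where $\varphi_i:A_i\to\Z^r$ is $h$-tame and $\varphi_i(0)=0$. There are disjoint $E,\Omega\subset V$ with $\#E+\#\Omega\preceq m/a$ such that the image of $\varphi(\bA(\Omega))$ in $G$ is the subgroup $H$ generated by the $\varphi_i(A_i)$, $i\notin E$.
\end{lemma}
\begin{proof}
Step 1: Let $H_i\subset G$ be generated by $\varphi_i(A_i)$. For $X\subset G$ put $D(g)=\#((X+g)\setminus X)$ and $D_i=\max_{b\in A_i}D(\varphi_i(b))$. We claim that
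\begin{equation}\label{GAP}
D(g)\le O_h(m/a)\,D_i\qquad(g\in H_i).
\end{equation}
The function $D$ is subadditive. So for $a<4h$ the claim follows from Lemma \ref{TAME}a), which writes $g$ as a sum of at most $hm$ values of $\varphi_i$.

Let $a\ge4h$. By Parseval's identity, $D(g)=\sum_\chi c_\chi(1-\operatorname{Re}\chi(g))$ with $c_\chi\ge0$, the sum being over the characters of $G$. Suppose $\chi$ is nontrivial on $H_i$, and write $\chi(\varphi_i(b))=e_m(\psi(b))$ with $\psi$ an integer combination of the components of $\varphi_i$. By Lemma \ref{TAME}b), $\psi(b)$ is within $a/(8h)$ of $m\Z$ for at most $a/4+h\le a/2$ values of $b$. Put $N_0=\lceil 8hm/a\rceil$, and choose $b\in A_i$ and $t\in[N_0]$ uniformly. Summing a geometric series gives $\E(1-\operatorname{Re}\chi(t\varphi_i(b)))\ge1/4$. Hence $D(g)\le8\,\E D(t\varphi_i(b))\le8N_0D_i$, which proves (\ref{GAP}).

Step 2: Let $N=\lceil C_hL^4m/a\rceil$ with $C_h$ large. As long as deleting at most $N$ positions makes $\sum H_i$ smaller, do so. Let $E$ be the set of deleted positions, so $\#E\le L^2N$.

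Suppose $\Omega\subset V\setminus E$ has size at most $N$, and the image $X$ of $\varphi(\bA(\Omega))$ has density $\alpha<1$ in $H$. The mean of $D$ on $H$ is $(1-\alpha)\#X$, and $H$ is the sum of at most $L^2$ groups $H_i$ with $i\notin E\cup\Omega$. By (\ref{GAP}), one of these has $D_i\ge\theta(1-\alpha)\#X$, where $\theta=c_ha/(mL^2)$ and $c_h>0$. Adjoining $i$ to $\Omega$ either gives $X=H$ or multiplies $\alpha/(1-\alpha)$ by at least $1+\theta$. This ratio lies between $1/\#G$ and $\#G$. So, starting from $\Omega=\varnothing$, we reach $X=H$ within $N$ steps.
\end{proof}

\subsection{A Freeness Lemma}
Let $\cB$ be a finite family of symmetric arrays of orders between $1$ and $d-1$. A \textbf{monomial} of order $j$ is a partition of $[j]$ together with, for each block $J$, a label $S_J\in\cB$ of order $\#J$. It defines the array $\prod_JS_J(\lambda_J)$, where $\lambda_J=(\lambda_i)_{i\in J}$. Let $\langle\cB\rangle$ denote the integer span of these arrays in each order; in order $0$ it is $\Z$. For a prime $p$, we call $\cB$ \textbf{$p$-free} if for each $j\le d$ the monomials of order $j$ are linearly independent modulo $p$. In that case
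\begin{equation}\label{SAT}
\text{a combination of monomials is divisible by $p^k$ only if its coefficients are.}
\end{equation}

\begin{lemma}\label{SYM}
Let $\cB$ be $p$-free, and let $T$ be a symmetric array of order $j\le d$ which lies in $\langle\cB\rangle$ modulo $p^k$. \\
a) Modulo $p^k$, $T$ is congruent to a symmetric element of $\langle\cB\rangle$. \\
b) If $j=d$, there is an integer-valued polynomial $\Psi$ of degree at most $d$ such that $\Psi((\widehat S)_{S\in\cB})$ has order at most $d$ and top array congruent to $T$ modulo $p^k$.
\end{lemma}
\begin{proof}
The symmetric group permutes the monomials. By (\ref{SAT}), the coefficients of $T$ are constant on orbits modulo $p^k$, so $T$ is congruent to a combination of orbit sums. This gives a). An orbit is determined by the number $n_S$ of blocks carrying each label $S$. The top array of $\prod_S\widehat S^{\,n_S}$ is $\prod_Sn_S!$ times the orbit sum. Thus the orbit sum is the top array of $\prod_S\binom{\widehat S}{n_S}$, which gives b).
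\end{proof}

A \textbf{slice} of an array is obtained by fixing at least one, but not all, of its arguments. The positions of the fixed letters are deleted.

\begin{lemma}\label{FREE}
Let $p$ be a prime, let $1\le k\preceq1$, and let $\cG$ be a family of $\preceq1$ symmetric arrays of orders between $1$ and $d-1$. After deleting $\preceq1$ positions, there is a $p$-free family $\cB$ with $\#\cB\preceq1$ and $\cG\subset\langle\cB\rangle$ modulo $p^k$.
\end{lemma}
\begin{proof}
We maintain a family $\cB$ with integer weights $0\le w(S)<k$ such that
\begin{equation}\label{INV}
\cG\subset\langle p^{w(S)}S : S\in\cB\rangle\pmod{p^k}.
\end{equation}
Initially $\cB=\cG$ and $w=0$. Write $\cB_j$, $\cB_{<j}$ and $\cB_{\le j}$ for the subfamilies of the indicated orders. If $\cB$ is not $p$-free, let $j$ be least such that $\cB_{\le j}$ is not $p$-free, and make one of two moves \emph{at level $j$}.

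Move A. Suppose some nontrivial combination of $\cB_j$ modulo $p$ lies in $\langle\cB_{<j}\rangle$ modulo $p$. Among the members occurring in it, let $S$ have the largest weight. Then
\[ S=\sum_Qc_QQ+P+pS', \]
where $Q$ runs over the other members which occur, and $P\in\langle\cB_{<j}\rangle$. By Lemma \ref{SYM}a) we may take $P$, and hence $S'$, to be symmetric. Replace $S$ by $S'$ with weight $w(S)+1$, and discard it if this weight is $k$. Reset all weights in $\cB_{<j}$ to $0$. This preserves (\ref{INV}).

Move B. Otherwise, take a nontrivial relation modulo $p$ among monomials of $\cB_{\le j}$, of least possible order $n\le d$. One of its monomials has a block $J$ labelled by some $S\in\cB_j$. Since Move A is unavailable, $n>j$. Write the relation as
\[ \sum_{Q\in\cB_j}Q(\lambda_J)\,C_Q(\lambda_{[n]\setminus J})+(\text{monomials not having $J$ as a block})\equiv0. \]
By minimality of $n$, we can fix $\lambda_{[n]\setminus J}$ so that $C_S\not\equiv0\pmod p$. Delete these positions. Adjoin to $\cB$, with weight $0$, all slices of members of $\cB_{\le j}$ at these letters. The new members have order less than $j$. No block is larger than $J$, so the second summand now lies in $\langle\cB_{<j}\rangle$. Thus the hypothesis of Move A now holds at level $j$.

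It remains to count the moves. Moves below level $j$ never shrink $\langle\cB_{<j}\rangle$ modulo $p$. So after a Move B at level $j$, the next move at level at least $j$ is a Move A at level $j$. Each Move A at level $j$ lowers $\sum_{S\in\cB_j}(k-w(S))$ by one, and only moves at higher levels can raise this sum. In any finite initial part of the process, let $t_j$ be the number of moves at level $j$ and let $n_j$ be the largest size of $\cB_j$. Then
\[ n_j\le\#\cG+2^d\Big(\sum_{i>j}t_i\Big)\Big(\sum_{i>j}n_i\Big),\qquad t_j\le1+2kn_j\Big(1+\sum_{i>j}t_i\Big). \]
Downward induction from $j=d-1$ gives $n_j,t_j\preceq1$. So the process stops after $\preceq1$ moves, each of which deletes at most $d$ positions.
\end{proof}

\subsection{Small Bias or Lower Order}
In this subsection and the next, $d\ge2$ and $f:\bA(V)\to\Z^r$ is $h$-tame of order at most $d$. For $\xi\in\Z^r$ let $T_\xi$ be the top array of $\xi\cdot f$. For $\xi\in G$ we use any integer representative.

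Let $V_1,\ldots,V_d\subset V$ be disjoint. Choose $u_2,\ldots,u_d$ independently, with $u_j$ uniform in the free $\Z/m\Z$-module on the letters at $V_j$. The \textbf{bias} is
\[ \beta_\xi(V_1,\ldots,V_d)=\Pr\big[\,T_\xi(\lambda,u_2,\ldots,u_d)\equiv0\ (\mathrm{mod}\ m)\text{ for all letters $\lambda$ at $V_1$}\,\big]. \]
When the other vectors are fixed, the condition on $u_j$ defines a subgroup. Hence:
\begin{equation}\label{MONO}
\text{such a probability cannot decrease if $u_j$ is made uniform in a subgroup.}
\end{equation}

\begin{lemma}\label{DICH}
Let $0<\eta<1$ with $\log(1/\eta)\preceq1$. There is an integer $R\preceq1$, independent of $f$ and $V$, and there are disjoint $V_1,\ldots,V_d\subset V$ of total size at most $R$, such that each $\xi\in G$ satisfies one of the following. \\
(i) $\beta_\xi(V_1,\ldots,V_d)\le\eta$. \\
(ii) After deleting at most $R$ positions, $\xi\cdot f\equiv\Phi(g)\pmod m$. Here $g$ is a $dh$-tame map to $\Z^R$ of order at most $d-1$, and $\Phi$ is an integer-valued polynomial of degree at most $d$.
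\end{lemma}
\begin{proof}
Step 1: We choose the sets. Take an integer $2\le N\preceq1$ such that $\nu=\lceil\log(2drN^d)\rceil$ satisfies $N\ge\nu^{d-1}\log(1/\eta)$. A \emph{configuration} consists of sets of letters $P$ and $X_{j,\kappa}$, for $2\le j\le d$ and $\kappa\in[N]$, with all of these letters at distinct positions. Take an indeterminate $t_\lambda$ for each letter and put $x_{j,\kappa}=\sum_{\lambda\in X_{j,\kappa}}t_\lambda\lambda$. For $I=(\kappa_2,\ldots,\kappa_d)\in[N]^{d-1}$ define the row vector
\[ \rho(\xi,I)=\big(T_\xi(\lambda,x_{2,\kappa_2},\ldots,x_{d,\kappa_d})\big)_{\lambda\in P}\in\Z[t]^P. \]
Write $\bar\kappa=(\kappa,\ldots,\kappa)$.

Let $p^k$ exactly divide $m$, and work over the discrete valuation ring $\Z[t]_{(p)}$. Let $\Lambda_{p,\kappa}$ be the lattice generated by $p^k$ times the standard basis vectors, together with the $\rho(\xi,I)$ for $I\ne\bar\kappa$ and $\xi$ in the standard basis of $\Z^r$. Let $\ell_{p,\kappa}$ be the length of its reduction modulo $p^k$. Then $0\le\ell_{p,\kappa}\le krN^{d-1}$, and the least valuation of a maximal minor of the matrix of generators is
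\[ v_{p,\kappa}=k\,\#P-\ell_{p,\kappa}. \]
Let $\Gamma_{p,\kappa}=\{\xi\in\Z^r\mid\rho(\xi,\bar\kappa)\in\Lambda_{p,\kappa}\}$, a subgroup containing $p^k\Z^r$.

Adding letters to the configuration cannot decrease $\ell_{p,\kappa}$. For a new letter of $P$, project away the new column. For a new letter of some $X_{j,\kappa'}$, set its indeterminate equal to $0$ in the minors. The same holds for the lattice with $\rho(\xi,\bar\kappa)$ adjoined. So if $\ell_{p,\kappa}$ does not change, then $\Gamma_{p,\kappa}$ can only shrink. Each pair $(\ell_{p,\kappa},\Gamma_{p,\kappa})$ therefore changes $\preceq1$ times in any increasing sequence of configurations.

Start with the empty configuration, and add up to $d$ letters at a time as long as this changes some pair. We arrive at a configuration of size $\preceq1$ which is \emph{stable}: adding at most $d$ letters changes none of the pairs. Let $V_1$ be the set of positions of $P$, and $V_j$ that of $\bigcup_\kappa X_{j,\kappa}$. Now fix $\xi$.

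Step 2: Suppose that for some $p\mid m$ we have $\xi\notin\Gamma_{p,\kappa}$ for every $\kappa$. We prove (i). For each $\kappa$, adjoining $\rho(\xi,\bar\kappa)$ to the generators of $\Lambda_{p,\kappa}$ produces a maximal minor of valuation less than $v_{p,\kappa}$. Remove the power of $p$ from each of these $N$ minors and multiply them. The product is nonzero modulo $p$ and has degree less than $drN^d<p^\nu$.

Let $\cO$ be the unramified extension of $\Z_p$ of degree $\nu$, and specialize the $t_\lambda$ in $\cO$ so that this product is a unit. All maximal minors of the generators of $\Lambda_{p,\kappa}$ remain divisible by $p^{v_{p,\kappa}}$. So after specialization no $\rho(\xi,\bar\kappa)$ lies, modulo $p^k$, in the $\cO$-span of the other $\rho(\xi,I)$.

Let $y_j=\sum_\kappa s_{j,\kappa}x_{j,\kappa}$, with the $s_{j,\kappa}$ independent and uniform in $\cO/p^k$. If $T_\xi(\lambda,y_2,\ldots,y_d)=0$ for all $\lambda\in P$, then $\prod_js_{j,\kappa}$ is a nonunit for every $\kappa$. This has probability at most $(d/p^\nu)^N\le2^{-N}$.

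For a lower bound on the same probability, (\ref{MONO}) allows us to take $y_j$ uniform in the free $\cO/p^k$-module on the letters at $V_j$. In a basis of $\cO$ over $\Z_p$, each $y_j$ then has $\nu$ independent uniform components. It suffices that $T_\xi(\cdot,u_2,\ldots,u_d)$ vanish on $P$ modulo $p^k$ for all $\nu^{d-1}$ choices of components. By Jensen's inequality, applied once in each slot, this has probability at least $\beta_\xi^{\nu^{d-1}}$. Hence $\beta_\xi\le2^{-N/\nu^{d-1}}\le\eta$.

Step 3: Otherwise, for each $p\mid m$ there is $\kappa$ with $\xi\in\Gamma_{p,\kappa}$. We prove (ii). By the Chinese Remainder Theorem it is enough to do so modulo each $p^k$. Fix $p$ and $\kappa$, and put $n=\#P$ and $v=v_{p,\kappa}\preceq1$. Choose generators $\sigma_1,\ldots,\sigma_n$ of $\Lambda_{p,\kappa}$, from those listed above, whose determinant has valuation $v$. Put $\rho=\rho(\xi,\bar\kappa)$.

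Delete the positions of the configuration. Let $\cG$ consist of all slices, at letters of the configuration, of the top arrays of the components of $f$. By Lemma \ref{FREE}, after $\preceq1$ further deletions there is a $p$-free $\cB$ with $\cG\subset\langle\cB\rangle$ modulo $p^{v+k}$. If fewer than $d$ positions remain, delete them too, and (ii) is trivial.

Let $\lambda_1,\ldots,\lambda_d$ be letters at distinct remaining positions. Adjoin $\lambda_1$ to $P$, and for $j\ge2$ adjoin $\lambda_j$ to $X_{j,\kappa}$, calling its indeterminate $\tau_j$. Form the rows $\sigma_1,\ldots,\sigma_n,\rho$ for this enlarged configuration. By stability they all lie in the enlarged lattice, whose reduction still has length $kn-v$. So their determinant is divisible by $p^{v+k}$. By the monotonicity in Step 1, the projection of that lattice to the old columns has the same length modulo $p^k$. So all $n\times n$ minors in the old columns are divisible by $p^v$. Expanding along the new column and dividing by $p^v$, we get
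\begin{equation}\label{BORDER}
\delta\,\rho(\lambda_1)\equiv\sum_{s=1}^n\delta_s\,\sigma_s(\lambda_1)\pmod{p^k}
\end{equation}
in $\Z[t,\tau]$. Here $p^v\delta$ and $\pm p^v\delta_s$ are minors in the old columns. The polynomial $\delta_0=\delta|_{\tau=0}$ is nonzero modulo $p$ and does not depend on the $\lambda_j$.

Now impose $\tau_2^2=\cdots=\tau_d^2=0$ and let the $\lambda_j$ vary. Let $\cR$ be the ring of expressions
\[ \sum_{J\subset\{2,\ldots,d\}}C_J(\lambda_J)\prod_{j\in J}\tau_j, \]
where $C_J$ is a polynomial in $t$ whose coefficients are arrays of order $\#J$ in $\langle\cB\rangle$. The entries in the old columns lie in $\cR$ modulo $p^{v+k}$, and hence so do their minors. By (\ref{SAT}), $\delta$ and the $\delta_s$ lie in $\cR$ modulo $p^k$. Since $(\delta_0-\delta)^d=0$, the element
\[ \delta^*=\sum_{i=0}^{d-1}\delta_0^{\,d-1-i}(\delta_0-\delta)^i \]
satisfies $\delta^*\delta=\delta_0^d$. It also lies in $\cR$ modulo $p^k$.

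Multiply (\ref{BORDER}) by $\delta^*$ and take the coefficient of $\tau_2\cdots\tau_d$. On the left we get $\delta_0^d\,T_\xi(\lambda_1,\ldots,\lambda_d)$. On the right, $\sigma_s(\lambda_1)$ has no term in $\tau_2\cdots\tau_d$, because it is zero or comes from an index $I\neq\bar\kappa$. Its coefficient of $\prod_{j\in J}\tau_j$ is a $\Z[t]$-combination of members of $\cG$ evaluated at $(\lambda_1,\lambda_J)$. So modulo $p^k$ the right side gives a polynomial in $t$ with coefficients in $\langle\cB\rangle$. Some coefficient of $\delta_0^d$ is prime to $p$, and therefore $T_\xi\in\langle\cB\rangle$ modulo $p^k$.

Take $\Psi$ from Lemma \ref{SYM}b). The function $\xi\cdot f-\Psi((\widehat S)_{S\in\cB})$ is $dh$-tame of order at most $d$, and its top array is divisible by $p^k$. So it is congruent to a $dh$-tame function $g_0$ of order at most $d-1$. This gives (ii) modulo $p^k$ with $g=(g_0,(\widehat S)_{S\in\cB})$.
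\end{proof}

\subsection{Equidistribution on the Grid}
The bias is defined using arbitrary linear combinations of letters. We now pass to actual points of $\bA(V)$.

\begin{lemma}\label{EQUI}
There are $0<\eta<1$ and $M\in\Z^+$, independent of $f$ and $V$, with $\log(1/\eta)\preceq1$ and $M\preceq m/a$, such that the following holds. Let the sets $V_j^t\subset V$, for $j\in[d]$ and $t\in[M]$, be pairwise disjoint with union $V^*$. Let $\Xi\subset G$, and suppose $\beta_\xi(V_1^t,\ldots,V_d^t)\le\eta$ for all $\xi\in\Xi$ and all $t$. Then there is a random point $Y\in\bA(V^*)$ such that
\[ \big|\E\,e_m(\xi\cdot f(y+Y))\big|\le2^{-L}m^{-r} \]
for all $\xi\in\Xi$ and $y\in\bA(V\setminus V^*)$.
\end{lemma}
\begin{proof}
Put $\gamma=1/(3h^2\log m)$. Choose an integer $n\preceq1$ and $\eta$ with $\log(1/\eta)\preceq1$ so that
\[ \theta=2d\exp(-n/18)+\eta^{\gamma^{d-1}}\quad\text{satisfies}\quad2m^r\theta\le(2^{-L}m^{-r})^{2^d}. \]
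We choose $M$ in Step 2. Put $V_j=\bigcup_tV_j^t$.

Step 1: For each $i\in V_2\cup\cdots\cup V_d$ choose a color $c(i)\in[n]$ and a letter $\lambda_i$ at $i$, uniformly and independently. For $z\in\Z^n$ put $y_j(z)=\sum_{i\in V_j}z_{c(i)}\lambda_i$. This is a point of $\bA(V_j)$ if $z\in\{0,1\}^n$. Let $z_2,\ldots,z_d$ be independent, each a difference of two independent uniform points of $\{0,1\}^n$. For letters $\lambda$ at $V_1$ put
\[ \psi_\xi(\lambda)=T_\xi(\lambda,y_2(z_2),\ldots,y_d(z_d))\bmod m. \]
We claim that for $\xi\in\Xi$ and $t\in[M]$,
\begin{equation}\label{VANISH}
\Pr[\psi_\xi\text{ vanishes on all letters at }V_1^t]\le\theta.
\end{equation}

By Hoeffding's inequality, outside an event of probability $2d\exp(-n/18)$, the proportion of zero entries in each $z_j$ lies in $[1/3,2/3]$. Fix such $z_j$. The coordinates of the $y_j(z_j)$ are then independent. Each is zero with probability in $[1/3,2/3]$, and is otherwise a uniform letter up to sign.

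Fix vectors in all of the slots $2,\ldots,d$ except slot $j$. Sending the vector in slot $j$ to the list of values of $T_\xi$ on the letters at $V_1^t$ is a homomorphism of free $\Z/m\Z$-modules. Let $Q$ be its image. A uniform vector lies in the kernel with probability $1/\#Q$. We show that $y_j(z_j)$ does so with probability at most $(\#Q)^{-\gamma}$.

By Lemma \ref{TAME}a), the letters at one position generate a subgroup of $Q$ of order at most $m^h$. So there are $s\ge(\log\#Q)/(h\log m)$ positions $i_1,\ldots,i_s$ whose letters successively generate a chain $0=Q_0\subsetneq Q_1\subsetneq\cdots\subsetneq Q_s=Q$. Expose the other coordinates of $y_j(z_j)$, and then those at $i_s,\ldots,i_1$ in turn. For the total image to be zero, the contribution of $i_u$ must lie in a prescribed coset of $Q_{u-1}$. If this coset is not $Q_{u-1}$, a zero coordinate fails. If it is $Q_{u-1}$, choose a linear functional which kills $Q_{u-1}$ but not $Q_u$. By Lemma \ref{TAME}b), at most $h-1$ letters at $i_u$ succeed, while at least one fails. In either case the conditional probability of failure is at least $1/(3h)$. So the probability of lying in the kernel is at most $2^{-s/(3h)}\le(\#Q)^{-\gamma}$.

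By Jensen's inequality, replacing a uniform vector in slot $j$ by $y_j(z_j)$ therefore turns a probability of vanishing $\pi$ into one of at most $\pi^\gamma$. With all vectors uniform, the probability is at most $\eta$ by (\ref{MONO}). After $d-1$ replacements we obtain (\ref{VANISH}).

By averaging, we can now fix the colors and letters so that, for every $\xi\in\Xi$, the expected proportion of $t$ for which $\psi_\xi$ vanishes at $V_1^t$ is at most $m^r\theta$.

Step 2: Let $\mathbf e_1,\ldots,\mathbf e_n$ be the standard basis of $\Z^n$, and let $T$ be the $\Z^r$-valued top array of $f$. Apply Lemma \ref{LINEAR} on $V_1$ to
\[ \varphi(x)=\big(T(x,y_2(\mathbf e_{c_2}),\ldots,y_d(\mathbf e_{c_d}))\big)_{c_2,\ldots,c_d\in[n]}, \]
which has $rn^{d-1}\preceq1$ components. We get $E$, $\Omega$ and $H$. The bound $\#E\preceq m/a$ does not involve $M$, so we may choose $M\preceq m/a$ in advance to ensure $\#E\le M/2$.

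Let $X\in\bA(\Omega)$ be a random point such that $\varphi(X)$ is uniform in $H$. For fixed $z_j$, the value $\psi_\xi(X)$ is a linear function of $\varphi(X)$. So $\E_Xe_m(\psi_\xi(X))=0$ unless $\psi_\xi$ vanishes on all letters at $V_1\setminus E$. In that case it vanishes at $V_1^t$ for at least half of all $t$, an event of probability at most $2m^r\theta$.

Put $Y=X+\sum_{j\ge2}y_j(w_j)$, with the $w_j$ uniform in $\{0,1\}^n$ and all choices independent. Differencing $\xi\cdot f(y+Y)$ once in each of the $d$ summands of $Y$ leaves only $T_\xi$, evaluated at the differences. So $d$ applications of the Cauchy--Schwarz inequality give
\[ \big|\E\,e_m(\xi\cdot f(y+Y))\big|^{2^d}\le\E_{z_2,\ldots,z_d}\big|\E_Xe_m(\psi_\xi(X))\big|^2\le2m^r\theta.\qedhere \]
\end{proof}

\subsection{Polynomial Models}
An integer-valued polynomial map $F:\Z^N\to\Z^r$ of degree at most $D$ is a combination of products $\prod\binom{u_i}{\alpha_i}$, with $\sum\alpha_i\le D$, whose coefficients are the iterated differences of $F$ at $0$. Thus $D!\,F$ has integer coefficients, and $F$ is periodic modulo $m$. We write $F(U)$ for its value at a point which is uniform modulo a period. Distances between distributions are in total variation.

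\begin{prop}\label{MODEL}
Let $f:\bA(V)\to\Z^r$ be $h$-tame of order at most $d$. There are disjoint $E,\Omega\subset V$ with $\#E+\#\Omega\preceq m/a$, a random point $W\in\bA(\Omega)$, and an integer-valued polynomial map $F:\Z^N\to\Z^r$ of degree at most $d!$, such that: \\
a) $F(0)=f(0)$. \\
b) For every $y\in\bA(V\setminus(E\cup\Omega))$, the distributions of $f(y+W)$ and $F(U)$ modulo $m$ are within $2^{-L}$.
\end{prop}
\begin{proof}
We go by induction on $d$. For $d=1$, apply Lemma \ref{LINEAR} to $\varphi=f-f(0)$ and choose $W$ so that $\varphi(W)$ is uniform in $H$. Put $F(u)=f(0)+\sum u_sh_s$, where the $h_s\in\Z^r$ represent generators of $H$. Now let $d\ge2$. We may assume $L\ge d!$.

Step 1: We fix the parameters. Take $\eta$ and $M$ from Lemma \ref{EQUI}, and then $R$ from Lemma \ref{DICH}. Let $m'$ be $m$ times the largest divisor of $d!$ composed of primes dividing $m$. Modulo $m$, an integer-valued polynomial of degree at most $d$ depends only on its arguments modulo $m'$. The $A_i$ satisfy our standing hypothesis for $m'$ as well. Consider the induction hypothesis for $dh$-tame maps of order at most $d-1$ with at most $L^2R$ components, modulus $m'$ and accuracy $2^{-L-1}$. Let $M'\preceq m/a$ be the integer bound it gives for the total size of the two sets.

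Step 2: We maintain a set $V'\subset V$ and a subgroup $\Gamma\subset G$ with generators $\xi_1,\ldots,\xi_q$, such that each $\xi_s\cdot f$ has a representation as in Lemma \ref{DICH}(ii) on $\bA(V')$. Initially $V'=V$ and $\Gamma=0$. A \emph{round} consists of $M+M'$ successive applications of Lemma \ref{DICH}, each to $V'$ with the sets found earlier in the round removed. If in some application an element $\xi\notin\Gamma$ fails (i), we shrink $V'$ to the set on which (ii) holds for $\xi$, adjoin $\xi$ to the generators, and start a new round.

There are at most $L^2$ restarts, and each deletes at most $(M+M')R$ positions. At the end $q\le L^2$ and $\#(V\setminus V')\preceq m/a$. The last round gives $M+M'$ disjoint $d$-tuples of subsets of $V'$, on each of which $\beta_\xi\le\eta$ for all $\xi\notin\Gamma$.

Step 3: On $\bA(V')$ write $\xi_s\cdot f\equiv\Phi_s(g)$, with a single map $g$ having at most $L^2R$ components. Apply the induction hypothesis to $g$, obtaining $E'$, $\Omega'$, $W'$ and $F'$. At least $M$ of our $d$-tuples avoid $E'\cup\Omega'$. Apply Lemma \ref{EQUI} to $M$ of them, with $\Xi=G\setminus\Gamma$, to obtain $V^*$ and $Y$. Take $Y$ independent of $W'$, and put
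\[ E=(V\setminus V')\cup E',\qquad\Omega=\Omega'\cup V^*,\qquad W=W'+Y. \]
Let $\iota:G\to(\Z/m\Z)^q$ be the map $x\mapsto(\xi_s\cdot x)_s$, and let $H$ be its kernel. Let $\Theta=(\Phi_s\circ F')_s\bmod m$. This has degree at most $D=d!$, and $\Theta(0)=\iota(f(0))$.

Fix $y$ as in b), and let $\mu$ be the distribution of $f(y+W)$ in $G$. Conditioning on $Y$ and applying the induction hypothesis at $y+Y$, we see that $\iota(\mu)$ is within $2^{-L-1}$ of the distribution of $\Theta(U)$. Conditioning on $W'$ instead, we see that the Fourier coefficients of $\mu$ outside $\Gamma=H^\perp$ have absolute value at most $2^{-L}m^{-r}$. So $\mu$ is within $2^{-L-1}$ of its average over translations by $H$.

Step 4: We check that $\Theta$ takes all its values in $\iota(G)$. We know that $\Theta(U)\notin\iota(G)$ has probability at most $2^{-D-1}$. Given $u$, choose $U_1,\ldots,U_{D+1}$ independently and uniformly. With positive probability, $\Theta(u+\sum_{j\in J}U_j)\in\iota(G)$ for all nonempty $J\subset[D+1]$. The differences of $\Theta$ of order $D+1$ vanish, so $\Theta(u)\in\iota(G)$.

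Hence the iterated differences of $\Theta$ at $0$ lie in $\iota(G)$. Lifting them to $\Z^r$ gives an integer-valued $F_0$ of degree at most $D$, with $\iota\circ F_0=\Theta$ and $F_0(0)=f(0)$. Put $F(u,u')=F_0(u)+\sum u'_sh_s$, where the $h_s$ represent generators of $H$. The distribution of $F(U)$ in $G$ is $H$-invariant, and its image under $\iota$ is the distribution of $\Theta(U)$. By Step 3 it is within $2^{-L}$ of $\mu$.
\end{proof}

\subsection{Proof of the Main Theorem}
We use the following result.

\begin{thm}[Wooley \cite{Wo98}]\label{WOOLEY}
For every prime $p$, any $r$ forms of degree $k$ with rational coefficients in more than $(rk^2)^{2^{k-1}}$ variables have a common nontrivial zero over $\mathbb Q_p$.
\end{thm}

\begin{lemma}\label{UNRESTRICTED}
Let $F:\Z^N\to\Z^r$ be integer-valued of degree at most $D$, and put $s=(rD\cdot D!^2)^{2^{D!-1}}+1$. Then
\[ \Pr[F(U)\equiv F(0)\ (\mathrm{mod}\ m)]\ge(D!\,m)^{-s}. \]
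\end{lemma}
\begin{proof}
Put $m_1=D!\,m$. Given $u_1,\ldots,u_s\in\Z^N$, consider $D!\,(F(\sum c_iu_i)-F(0))$ as a system of polynomials in $c$. It has at most $rD$ homogeneous components, all of positive degree and with integer coefficients. Raise each to a power so that its degree is $D!$. Theorem \ref{WOOLEY} gives a primitive common zero in $\Z_p^s$ for each $p\mid m_1$. By the Chinese Remainder Theorem there is $c\in(\Z/m_1\Z)^s$, nonzero modulo every $p\mid m_1$, with $F(\sum c_iu_i)\equiv F(0)\pmod m$.

Now choose the $u_i$ independently and uniformly modulo $m_1$. For each fixed $c$ which is nonzero modulo every $p\mid m_1$, the point $\sum c_iu_i$ is uniform. The union bound over $c$ gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ABSORB}]
Translate so that $0\in Z$, and lift the $A_i$ and $f=(f_1,\ldots,f_r)$ to $\Z$. Then $f$ is $d$-tame of order at most $d$. Take $D=d!$ and $s$ as in Lemma \ref{UNRESTRICTED}, and apply Proposition \ref{MODEL} with
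\[ L=s\log(D!\,m)+1\le(2r\log m)^{O_d(1)}. \]
Put $K=E\cup\Omega$. For every $y$ supported outside $K$,
\[ \Pr[f(y+W)\equiv f(0)\ (\mathrm{mod}\ m)]\ge(D!\,m)^{-s}-2^{-L}>0.\qedhere \]
\end{proof}

The passage to the Main Theorem is combinatorial. The next lemma isolates the slicing step in the Ball--Serra proof of the Alon--F\"uredi Theorem; compare \cite[\S2.2]{Cl15}.

\begin{lemma}\label{SLICE}
Let $A_1,\ldots,A_n$ be finite sets, and let $\varnothing\ne Z\subset\prod A_i$. There are subsets $A_i'\subset A_i$ such that $\prod A_i'$ contains exactly one point of $Z$ and
\[ \#Z\ge\prod_{i=1}^n(\#A_i-\#A_i'+1). \]
\end{lemma}
\begin{proof}
Suppose the last coordinate takes $y$ values on $Z$, and let $b$ be one which is taken least often. Let $A_n'$ consist of $b$ and the $\#A_n-y$ values which are not taken. Apply induction to the points of $Z$ with last coordinate $b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MAIN}]
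Suppose $Z\neq\varnothing$. Take the $A_i'$ from Lemma \ref{SLICE}, and let $x$ be the unique point of $Z$ in $\prod A_i'$. For $a\ge2$, let $n_a$ be the number of $i$ with $\#A_i'\ge a$. Shrink each such $A_i'$ to a set of size $a$ containing $x_i$, and fix the other variables at their values in $x$. There is still exactly one solution, so Theorem \ref{ABSORB} gives $a\,n_a\le m(2r\log m)^{C'(d)}$. Summing over the powers of $2$ in $[2,m]$, we get
\[ \sum_{i=1}^n(\#A_i'-1)\le\sum_{1\le j\le\log m}2^jn_{2^j}\le m(2r\log m)^{C'(d)+1}. \]
The theorem now follows from Lemma \ref{SLICE} and the definition of $\mm$.
\end{proof}

\section{Applications}

Throughout this section, $C=C(d)$ is the constant of the Main Theorem.

\subsection{Hypergraphs}
Let $\FF=(\FF_1,\ldots,\FF_n)$ be a sequence of finite sets. It has \textbf{maximal degree} at most $d$ if no point lies in more than $d$ of the sets. Following \cite{AKLMRS}, let $f_d(m)$ be the least $n$ such that every such $\FF$ has a nonempty subfamily whose union has cardinality divisible by $m$.

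\begin{thm}
Let $d\in\Z^+$ and $m\ge2$. \\
a) If $\FF$ has maximal degree at most $d$ and $B\subset\Z/m\Z$, then the number of $J\subset[n]$ with $\#\bigcup_{i\in J}\FF_i\in B\pmod m$ is zero or at least $2^{n-m(2\log m)^C}$. \\
b) We have $d(m-1)+1\le f_d(m)\le m(2\log m)^C+1$. Thus $f_d(m)=m^{1+o(1)}$ for each fixed $d$.
\end{thm}
\begin{proof}
As in \cite{AKLMRS}, inclusion-exclusion expresses the size of the union as a polynomial of degree at most $d$ in the indicator vector of $J$. The Main Theorem gives a). Since $J=\varnothing$ is a solution for $B=\{0\}$, the upper bound in b) follows. The lower bound is proved in \cite{AKLMRS}.
\end{proof}

\subsection{Arbitrary Finite Rings and Input Sets}
Condition (D) can be dropped at the cost of a weaker count.

\begin{thm}
Let $G$ be a nontrivial finite commutative group of exponent $m$ and rank $r$. Let $A_1,\ldots,A_n$ be finite sets with $\#A_1\ge\cdots\ge\#A_n$. Let $f:\prod A_i\to G$ be a sum of functions each depending on at most $d$ variables. Then every nonempty fiber of $f$ has at least
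\[ \prod_{i>m(2r\log m)^C}\#A_i \]
elements.
\end{thm}
\begin{proof}
Embed $G$ in $(\Z/m\Z)^r$, and apply Lemma \ref{SLICE} to the fiber. Shrink each $A_i'$ having at least two elements to exactly two, keeping the unique solution. On the resulting cube, $f$ is given by $r$ polynomials of degree at most $d$ in zeros and ones. By the Main Theorem, the cube has dimension at most $m(2r\log m)^C$. All the other $A_i'$ are singletons, so the bound of Lemma \ref{SLICE} gives the result.
\end{proof}

This applies to any $s$ polynomials of degree at most $d$ over any finite ring $R$, with $G=(R,+)^s$. The ring need not be local, principal or commutative.

\subsection{Zero-Sum Ramsey Numbers}
Suppose $m\mid\binom nd$. Let $R(K_n^{(d)},\Z/m\Z)$ be the least $N$ such that for every coloring of the $d$-subsets of $[N]$ by $\Z/m\Z$, some $n$-subset has total color zero. Caro \cite{Ca94} showed that this exceeds $n$ by at most a constant depending on $d$ and $m$. For $d=2$ and large $n$, Alon and Caro \cite{AC93} bounded the excess by $O(m^3\log m)$.

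\begin{thm}
Let $d,m\ge2$. If $m\mid\binom nd$ and $n$ is sufficiently large in terms of $d$ and $m$, then
\[ R(K_n^{(d)},\Z/m\Z)\le n+O_d\big(m(\log m)^C\big). \]
If $d!\,m\mid n$, then $R(K_n^{(d)},\Z/m\Z)\ge n+m-1$.
\end{thm}
\begin{proof}
Put $M=d!\,m$, $\Delta=\lceil M(4\log M)^C\rceil$ and $N=n+\Delta$. The total color $f(X)$ of $X\subset[N]$ is a polynomial of degree at most $d$ in the indicator vector of $X$. Lift it to $\Z$ and consider the system
\[ d!\,f(X)\equiv0,\qquad\#X\equiv n\pmod M. \]
By Ramsey's Theorem there is a monochromatic set of size $n_0<M$ with $n_0\equiv n\pmod M$. It is a solution, because $\binom{n_0}d\equiv\binom nd\pmod m$. Let $X$ be a largest solution. It is the only solution containing $X$, so the Main Theorem gives $N-\#X\le\Delta$, that is, $\#X\ge n$.

Suppose $\#X>n$. View $f(X\setminus Y)$ as a multilinear polynomial in the indicator vector of $Y\subset X$. By Ramsey's Theorem there is $Y$ of size $M$ on which its coefficients modulo $m$ depend only on the degree. Since $m\mid\binom Mj$ for $1\le j\le d$, the set $X\setminus Y$ is again a solution. Repeating this, we reach a solution of size $n$.

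For the lower bound, take $N=n+m-2$, fix $Q\subset[N]$ of size $m-1$, and give each $d$-set $I$ the color $\#(I\cap Q)$. An $n$-set $X$ has $1\le\#(X\cap Q)\le m-1$. Its total color is
\[ \binom{n-1}{d-1}\#(X\cap Q)\equiv(-1)^{d-1}\#(X\cap Q)\not\equiv0\pmod m.\qedhere \]
\end{proof}

\end{document}
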